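\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{otherth}{Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle_z}
\numberwithin{equation}{section}

\begin{document}

\title[Volterra operators and arbitrary radial weights]{Volterra operators from Bergman spaces\\ with arbitrary radial weights to Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every radial weight $\omega$ and all $0<p,q<\infty$, we determine the norm of the integration operator $J_b:A^p_\omega\to H^q$ on the unit ball of $\mathbb{C}^n$, up to constants that do not depend on $\omega$. No doubling or regularity is assumed, and $\omega$ may be a measure, so Hardy spaces are included as domains. Compactness is characterized as well. For $p<q$ we also remove radiality: for an arbitrary positive measure, boundedness is decided by the norms of the point evaluations. An example shows that this fails whenever $p\ge q$.
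\end{abstract}

\maketitle

\section{Introduction}

Write $H$ for the space of holomorphic functions on the unit ball $\Bn$ of $\mathbb{C}^n$, and $R=\sum_k z_k\partial/\partial z_k$ for the radial derivative. The Volterra operator with symbol $b\in H$ is
$$J_bf(z)=\int_0^1 f(sz)Rb(sz)\,\frac{ds}{s},\qquad f\in H.$$
Thus $J_bf(0)=0$ and $R(J_bf)=fRb$.

On the Hardy spaces of the disk, its boundedness was described by Pommerenke \cite{Pom}, Aleman and Siskakis \cite{AS}, and Aleman and Cima \cite{AC}. Pau \cite{Pau} did the same in the ball. The operators from the standard Bergman spaces $A^p_\alpha$ to $H^q$ were studied by Wu \cite{Wu}, and Miihkinen, Pau, Per\"al\"a and Wang \cite{MPPW} settled this problem for all $p$, $q$ and $n$; see \cite{CPW} for compactness. Duan, Wang and Wang \cite{DWW} extended these results, in the disk, to radial weights whose tails $\widehat\omega(s)=\int_s^1\omega$ satisfy both a doubling and a reverse doubling condition. As far as we know, this is the largest class treated so far. The recent fractional versions \cite{DL,ZG} also stay within it. Here we remove both conditions, in every dimension.

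Let $\sigma$ and $V$ be the normalized surface and volume measures on $\Sn=\partial\Bn$ and $\Bn$, and let $\|\cdot\|_p$ be the quasinorm of $L^p(\sigma)$. For $f\in H$ put $f_s(z)=f(sz)$, and agree that $\|f_1\|_p$ means $\|f\|_{H^p}=\sup_{s<1}\|f_s\|_p$. By a \emph{radial weight} we mean any finite positive Borel measure $\omega$ on $[0,1]$ whose support contains $1$. The space $A^p_\omega$ consists of the $f\in H$ with
$$\|f\|_{A^p_\omega}^p=\int_{[0,1]}\|f_s\|_p^p\,d\omega(s)<\infty .$$
The weight will enter only through its moments, in the form of the continuous nonincreasing function
$$\psi(\delta)=\Big(\int_{[0,1]}s^{1/\delta}\,d\omega(s)\Big)^{-1/p},\qquad 0<\delta\le1 .$$

For $\xi\in\Sn$ we use the approach region $\Gamma(\xi)=\{z:|1-\ip z\xi|<1-|z|^2\}$, the balls $I_\delta(\xi)=\{\eta\in\Sn:|1-\ip\eta\xi|<\delta\}$, and the boxes
$$Q_\delta(\xi)=\{s\eta:\eta\in I_\delta(\xi),\ 1-\delta\le s<1\}$$
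of size $\delta\in(0,1]$. The truncated area function of $g$ is
$$A_\delta g(\xi)=\Big(\int_{\Gamma(\xi)\cap\{1-|z|\le\delta\}}|g(z)|^2(1-|z|)^{1-n}\,dV(z)\Big)^{1/2},\qquad\delta\ge0 .$$
Put $d\mu_b=|Rb|^2(1-|z|)^{1-n}dV$. When $p>2$ we set $t=2p/(p-2)$ and, for Borel sets $E\subset\Bn$,
$$L_b(E)=\Big(\int_0^\infty\mu_b\big(\{z\in E:\psi(1-|z|)\ge\lambda\}\big)^{t/2}\lambda^{t-1}\,d\lambda\Big)^{1/t}.$$
This is the quasinorm of $\psi(1-|z|)$ in the Lorentz space $L^{2,t}(E,\mu_b)$.

\begin{theorem}\label{main}
Let $\omega$ be a radial weight, $0<p,q<\infty$ and $b\in H$. Define $\cN(b)$ as follows, with $\xi$ ranging over $\Sn$ and $\delta$ over $(0,1]$.
\begin{itemize}
\item[(1)] If $p<q$, then
$$\cN(b)=\sup_{z\in\Bn}|Rb(z)|(1-|z|)^{1+\frac nq-\frac np}\,\psi(1-|z|).$$
\item[(2)] If $p=q\le2$, then
$$\cN(b)=\sup_{\xi,\delta}\ \psi(\delta)\Big(\frac1{\delta^n}\int_{Q_\delta(\xi)}|Rb(z)|^2(1-|z|)\,dV(z)\Big)^{1/2}.$$
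\item[(3)] If $p=q>2$, then
$$\cN(b)=\sup_{\xi,\delta}\Big(\frac1{\delta^n}\int_{\Sn}L_b\big(\Gamma(\eta)\cap Q_\delta(\xi)\big)^t\,d\sigma(\eta)\Big)^{1/t}.$$
\item[(4)] If $p>\max\{2,q\}$, then $\cN(b)=\|L_b(\Gamma(\cdot))\|_{pq/(p-q)}$.
\item[(5)] If $q<p\le2$, then $\cN(b)=\|V_b\|_{pq/(p-q)}$, where
$$V_b(\xi)=\sup_{\delta}\ \psi(\delta)\Big(\frac1{\delta^n}\int_{I_\delta(\xi)}A_\delta(Rb)^{q/2}\,d\sigma\Big)^{2/q}.$$
\end{itemize}
Then $J_b:A^p_\omega\to H^q$ is bounded if and only if $\cN(b)<\infty$. Moreover, $\|J_b\|\asymp\cN(b)$ with constants depending only on $n$, $p$ and $q$.
\end{theorem}

The conditions have to differ from the known ones. For $q\le p$, those of \cite{DWW} are no longer sufficient once reverse doubling is dropped. Without doubling, the moments cannot be replaced by the tails. Both facts are shown in Section \ref{remarks}. There we also use the uniformity in $\omega$ to characterize compactness, and to resolve the mismatch between $A^p_\alpha$ and $H^p$ as $\alpha\to-1$ that was observed in \cite[Section 6.2]{MPPW}.

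For $p<q$ the weight need not even be radial. Given any positive Borel measure $\mu$ on $\Bn$, let $A^p(\mu)=H\cap L^p(\mu)$ and
$$E_\mu(z)=\sup\{|f(z)|:f\in H,\ \|f\|_{L^p(\mu)}\le1\}\in[0,\infty].$$

\begin{theorem}\label{nonradial}
Let $0<p<q<\infty$ and $b\in H$. For every positive Borel measure $\mu$ on $\Bn$,
$$\|J_b\|_{A^p(\mu)\to H^q}\asymp\sup_{z\in\Bn}|Rb(z)|(1-|z|)^{1+\frac nq}E_\mu(z),$$
where $0\cdot\infty=0$ and the constants depend only on $n$, $p$ and $q$.
\end{theorem}

The range is sharp: for each pair $q\le p$, already in the disk, no criterion that is monotone in $E_\mu$ can hold (Section \ref{examples}). We do not obtain a characterization for non-radial weights when $q\le p$.

Section \ref{prelim} lists the tools we borrow. The main step is in Section \ref{reduction}, where $\|J_b\|$ is shown to be comparable to the best constant in an area inequality for sequences of measurable functions. That constant is computed in Section \ref{small} for $p<q$ and in Section \ref{large} for $p\ge q$. Section \ref{small} also contains the proof of Theorem \ref{nonradial}. The combination of the area theorem with random test functions is taken from \cite{MPPW}.

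Outside Section \ref{remarks}, the constants in $\lesssim$ and $\asymp$ depend only on $n$ and the exponents involved. The conjugate exponent of $u$ is $u'$. For $q\le p$ we define $r\in(q,\infty]$ by $1/r=1/q-1/p$.

\section{Preliminaries}\label{prelim}

\subsection{Approach regions and Carleson measures}

The function $|1-\ip zu|^{1/2}$ satisfies the triangle inequality on the closed ball, and $\sigma(I_\delta(\xi))\asymp\min\{1,\delta^n\}$; see \cite[Section 5.1]{Rud}. The origin lies in no $\Gamma(\xi)$, and we tacitly remove it from $\Bn$ in arguments involving approach regions. Let $I(z)=\{\xi:z\in\Gamma(\xi)\}$ and $I(E)=\bigcup_{z\in E}I(z)$. Then
$$I_{1-s}(\eta)\subset I(s\eta)\subset I_{3(1-s)}(\eta),\qquad 0<s<1,\ \eta\in\Sn .$$
Hence $\sigma(I(z))\asymp(1-|z|)^n$ and $\sigma(I(Q_\delta(\xi)))\lesssim\delta^n$. Polar coordinates give
\begin{equation}\label{vol}
\int_{|1-\ip zu|\le h}(1-|z|)^{\gamma-n-1}dV(z)\lesssim h^\gamma,\qquad |u|\le1,\ h>0,\ \gamma>n .
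\end{equation}
In particular $\Gamma(\xi)\cap\{1-|z|\le\delta\}$ has volume $\lesssim\delta^{n+1}$, and so $A_\delta1\lesssim\delta$.

By the Vitali selection procedure, every $E\subset\Bn$ contains points $a_l$ such that the sets $I(a_l)$ are pairwise disjoint and each $z\in E$ satisfies
\begin{equation}\label{vitali}
I(z)\cap I(a_l)\ne\emptyset\quad\text{and}\quad 1-|z|\le2(1-|a_l|)\qquad\text{for some }l.
\end{equation}
We call them \emph{Vitali points} of $E$. Note that \eqref{vitali} implies $|1-\ip z{a_l}|\le12(1-|a_l|)$. For a given $l$, these $z$ lie in a bounded number of boxes of size $\min\{1,2(1-|a_l|)\}$. Therefore
\begin{equation}\label{cover}
E\text{ is covered by boxes whose sizes }h_i\text{ satisfy }\sum_ih_i^n\lesssim\sigma(I(E)).
\end{equation}
Let $NF(\xi)=\sup_{\Gamma(\xi)}|F|$. For a positive measure $\nu$ on $\Bn$, put
$$[\nu]=\sup_{\xi,h}\frac1{h^n}\int_{Q_h(\xi)}\sigma(I(z))\,d\nu(z).$$
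Applying \eqref{cover} to the level sets of a Borel function $F\ge0$ gives Carleson's inequality
\begin{equation}\label{carl}
\int_{\Sn}\int_{\Gamma(\xi)}F\,d\nu\,d\sigma(\xi)=\int_{\Bn}F(z)\sigma(I(z))\,d\nu(z)\lesssim[\nu]\,\|NF\|_1 .
\end{equation}

\subsection{Maximal functions}

Let $M$ be the uncentered Hardy--Littlewood operator for the balls $I_\delta(\xi)$, and put $M_\eps g=M(|g|^\eps)^{1/\eps}$. The operator $M$ is of weak type $(1,1)$, and $M_\eps$ is bounded on $L^u$ for $u>\eps$. We write $\av g$ for the mean of $g$ over $I(z)$, so that $\av{|g|}\lesssim Mg$ on $I(z)$. The Fefferman--Stein inequality holds on $\Sn$ \cite{GLY}.

\begin{otherth}\label{FS}
If $0<\eps<\min\{u,2\}$ and $u<\infty$, then
$\|(\sum_i(M_\eps g_i)^2)^{1/2}\|_u\lesssim\|(\sum_i|g_i|^2)^{1/2}\|_u$.
\end{otherth}

If $g\in H$, $0<\delta<1$, $\rho=1-\delta/2$ and $\eps>0$, then
\begin{equation}\label{trunc}
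|g(z)|\lesssim M_\eps(g_\rho)(\xi),\qquad z\in\Gamma(\xi),\ 1-|z|\ge\delta .
\end{equation}
Indeed, $u=z/\rho$ satisfies $|1-\ip u\xi|\le5(1-|u|)$. The function $|g_\rho|^\eps$ is majorized by its invariant Poisson integral, which at such points is $\lesssim M(|g_\rho|^\eps)(\xi)$; see \cite[Section 4.1]{Zhu}.

We also need the stopping regions of Coifman, Meyer and Stein \cite{CMS}. Given an integrable $\Theta\ge1$ on $\Sn$, let $O_k=\{\Theta\ge2^k\}$ for $k\ge0$. Let $\Omega_k$ be the set of $z$ for which $k$ is the largest index with $\av{\one_{O_k}}>1/2$. These sets partition $\Bn$. Since $M\one_{O_k}\gtrsim1$ on $I(\Omega_k)$,
\begin{equation}\label{stop1}
\sum_k2^k\sigma(I(\Omega_k))\lesssim\|\Theta\|_1 .
\end{equation}
If $z\in\Omega_k$, at least half of $I(z)$ lies outside $O_{k+1}$. Hence every $F\ge0$ satisfies
\begin{equation}\label{stop2}
F(z)\sigma(I(z))\le2\int_{I(z)\setminus O_{k+1}}NF\,d\sigma,\qquad z\in\Omega_k .
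\end{equation}

\subsection{Estimates in Hardy spaces}

Part (a) below is the area theorem \cite{AB,Pau}, part (b) is standard \cite[Chapter 4]{Zhu}, and part (c) is from \cite{BB}; see also \cite[Section 2]{MPPW}.

\begin{otherth}\label{hardy}
Let $0<q<\infty$ and $g\in H$.
\begin{itemize}
\item[(a)] If $g(0)=0$, then $\|g\|_{H^q}\asymp\|A_1(Rg)\|_q$.
\item[(b)] $\|Ng\|_q\lesssim\|g\|_{H^q}$ and $|Rg(z)|(1-|z|)^{1+n/q}\lesssim\|g\|_{H^q}$.
\item[(c)] If $g(0)=0$ and $0<u<q$, then
$$\|g\|_{H^q}^u\lesssim\int_{\Bn}\big(|Rg(z)|(1-|z|)^{1+n/q}\big)^u\frac{dV(z)}{(1-|z|)^{n+1}} .$$
\end{itemize}
\end{otherth}

\subsection{Kahane--Khinchine inequalities}

For finitely many functions $f_i$ holomorphic near the closed ball, we have the Marcinkiewicz--Zygmund type estimate
\begin{equation}\label{MZ}
\Big\|\Big(\sum_iA_1(f_iRb)^2\Big)^{1/2}\Big\|_q\lesssim\|J_b\|\Big(\iint\Big(\sum_i|f_i(s\xi)|^2\Big)^{p/2}d\sigma(\xi)\,d\omega(s)\Big)^{1/p}.
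\end{equation}
To see this, take $f=\sum\pm f_i$ with independent random signs. By Theorem \ref{hardy}(a) and Kahane's inequality in the Hilbert spaces $L^2(\Gamma(\xi),\mu_b)$, the left side is comparable to $(\mathbb E\|J_bf\|_{H^q}^q)^{1/q}$. By Khinchine's inequality, the last factor dominates $(\mathbb E\|f\|^q_{A^p_\omega})^{1/q}$. Here one first applies Jensen's inequality if $q\le p$, and Minkowski's if $q>p$.

\section{Reduction to an area inequality}\label{reduction}

The first lemma says that the moments of a weight control its norm. The proof approximates a logarithmically convex function by a sum of tangent monomials, an idea found in \cite{AD}.

\begin{lemma}\label{moments}
Let $\nu$ be a positive measure on $[1/2,1]$ with $\int s^xd\nu\le\int s^xd\omega$ for all $x\ge0$. Then $\int\|f_s\|_p^p\,d\nu(s)\le16\|f\|^p_{A^p_\omega}$ for all $f\in H$.
\end{lemma}

\begin{proof}
By dilation and monotone convergence we may assume that $f\not\equiv0$ is holomorphic near the closed ball. Let $\phi(s)=\|f_s\|_p^p$. By Hardy's convexity theorem and slice integration, $\log\phi$ is a convex nondecreasing function of $\log s$. Let $x_a\ge0$ be its right derivative at $s=a\in[1/2,1]$. Then $\ell_a(s)=\phi(a)(s/a)^{x_a}\le\phi(s)$. Put $e_a=\ell_a/\phi$ on $(0,1]$. Since $x_a$ is nondecreasing in $a$,
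\begin{equation}\label{chain}
e_a(s)=(s/c)^{x_a-x_c}e_a(c)e_c(s)\le e_a(c)e_c(s)
\end{equation}
whenever $c\in[1/2,1]$ lies between $a$ and $s$.

The set $\{s\in[1/2,1]:e_a(s)>1/2\}$ is a relatively open interval containing $a$. Take a minimal finite cover of $[1/2,1]$ by such intervals, and let $\Phi$ be the sum of the corresponding $\ell_a$. Then $\phi\le2\Phi$ on $[1/2,1]$. A minimal cover splits into two families of disjoint intervals. If $a_1<a_2<\cdots$ index one family, then $e_{a_i}(a_{i\pm1})\le1/2$, and \eqref{chain} gives $\sum_ie_{a_i}\le4$ on $(0,1]$. Thus $\Phi\le8\phi$ on $[0,1]$, and
$$\int\phi\,d\nu\le2\int\Phi\,d\nu\le2\int\Phi\,d\omega\le16\int\phi\,d\omega .\qedhere$$
\end{proof}

\begin{lemma}\label{major}
If $F\ge0$ and $NF\in L^p$, there are functions $h_i$, each holomorphic near the closed ball, such that $F^2\le\sum_i|h_i|^2$ and $\|(\sum_i(Nh_i)^2)^{1/2}\|_p\lesssim\|NF\|_p$.
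\end{lemma}

\begin{proof}
Let $\eps=\min\{p,2\}/2$. For $k\in\mathbb Z$ and each Vitali point $a$ of $\{F>2^k\}$, put
$$h_{k,a}(z)=2^{k+1}\Big(\frac{12(1-|a|)}{1-\ip za}\Big)^{n/\eps}.$$
The function $F$ is finite, and if $2^k<F(z)\le2^{k+1}$, then $|h_{k,a}(z)|\ge F(z)$ for some $a$. For $z\in\Gamma(\xi)$ we have $|1-\ip\xi a|\lesssim|1-\ip za|$, whence $Nh_{k,a}\lesssim2^kM_\eps\one_{I(a)}$. For fixed $k$, the sets $I(a)$ are disjoint subsets of $\{NF>2^k\}$. So $\sum_{k,a}4^k\one_{I(a)}\lesssim(NF)^2$, and Theorem \ref{FS} finishes the proof.
\end{proof}

The next lemma takes the place of the doubling condition.

\begin{lemma}\label{enlarge}
If $g_i\in H$, $0\le h_i<1$ and $T\ge1$, then
$$\Big\|\Big(\sum_i(A_{Th_i}g_i)^2\Big)^{1/2}\Big\|_q\lesssim T\,\Big\|\Big(\sum_i(A_{h_i}g_i)^2\Big)^{1/2}\Big\|_q .$$
\end{lemma}

\begin{proof}
Let $g\in H$, $0<h<1$ and $\rho=1-h/2$. The set $\Gamma(\eta)\cap\{1-|z|\le h\}$ contains a polydisk centered at $\rho\eta$, of radius $ch$ in the direction $\eta$ and $c\sqrt h$ in the orthogonal directions, where $c=c(n)$. The sub-mean value property gives $h|g(\rho\eta)|\lesssim A_hg(\eta)$. By \eqref{trunc} and the bound $A_{Th}1\lesssim Th$, we obtain
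$$A_{Th}g\lesssim A_hg+T\,M_\eps(A_hg).$$
Now use Theorem \ref{FS} with $\eps=\min\{q,2\}/2$.
\end{proof}

Both sides of the estimate in Theorem \ref{main} scale in the same way when $\omega$ is multiplied by a constant. We therefore assume $\psi(1)=1$ throughout its proof. As is customary for doubling weights \cite{PR}, we mark the scales at which the weight changes by a fixed factor. For $j\ge0$ let
$$\delta_j=\max\{\delta\in(0,1]:\psi(\delta)\ge2^j\},\qquad d\mu_j=4^j\one_{\{1-|z|\le\delta_j\}}\,d\mu_b,$$
with $\delta_j=0$ if the set is empty. For a sequence $F=(F_j)_{j\ge0}$ of nonnegative Borel functions on $\Bn$, put
$$\cA F(\xi)=\Big(\sum_j\int_{\Gamma(\xi)}F_j^2\,d\mu_j\Big)^{1/2},\qquad G_F=\Big(\sum_j(NF_j)^p\Big)^{1/p}.$$
Let $K\in[0,\infty]$ be the best constant in the inequality $\|\cA F\|_q\le K\|G_F\|_p$.

\begin{proposition}\label{transfer}
For all $0<p,q<\infty$ we have $\|J_b\|_{A^p_\omega\to H^q}\asymp K$.
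\end{proposition}

\begin{proof}
\emph{Step 1.} We show that for every $T\ge1$,
\begin{equation}\label{KT}
\Big\|\Big(\sum_j4^jA_{T\delta_j}(F_jRb)^2\Big)^{1/2}\Big\|_q\lesssim T\min\{K,\|J_b\|\}\,\|G_F\|_p .
\end{equation}
The case $T=1$ gives $K\lesssim\|J_b\|$.

Only the indices with $\delta_j>0$ matter. Let $a_j=\|NF_j\|_p$, and let $h_{j,i}$ be the functions that Lemma \ref{major} provides for $F_j$. By Lemma \ref{enlarge}, the left side of \eqref{KT} is $\lesssim TY$, where
$$Y=\Big\|\Big(\sum_{j,i}4^jA_{\delta_j/2}(h_{j,i}Rb)^2\Big)^{1/2}\Big\|_q .$$
In estimating $Y$ we may assume that the sum is finite. Put $\Phi_j=(\sum_i|h_{j,i}|^2)^{1/2}$. Then $\|N\Phi_j\|_p\lesssim a_j$, so $Y\lesssim K\|G_F\|_p$.

Next let $d_j=\lceil1/(\min\{p,2\}\delta_j)\rceil$. Then $|z|^{d_j}\gtrsim1$ when $1-|z|\le\delta_j/2$, and
\begin{equation}\label{dj}
\int s^{\min\{p,2\}d_j}\,d\omega(s)\le\psi(\delta_j)^{-p}\le2^{-jp}.
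\end{equation}
Apply \eqref{MZ} to the functions $2^j(d_j!/m!)^{1/2}z^mh_{j,i}(z)$, where $m$ runs over the multi-indices of length $d_j$. Their squared moduli add up to $\sum_j4^j|z|^{2d_j}\Phi_j^2$, and $\Phi_j(s\xi)\le N\Phi_j(\xi)$. Hence $Y^p\lesssim\|J_b\|^pZ$, where
$$Z=\iint\Big(\sum_j4^js^{2d_j}(N\Phi_j)^2\Big)^{p/2}d\sigma\,d\omega(s).$$
If $p\le2$, subadditivity and \eqref{dj} give $Z\lesssim\sum a_j^p$. If $p>2$, we use Minkowski's inequality in $L^{p/2}(\sigma)$, the elementary bound $(\sum_jx_j)^{p/2}\le\frac p2\sum_jx_j(\sum_{i\le j}x_i)^{p/2-1}$ for $x_j\ge0$, and \eqref{dj}. This yields
\begin{align*}
Z&\lesssim\int\Big(\sum_j4^ja_j^2s^{2d_j}\Big)^{p/2}d\omega(s)
\lesssim\sum_j2^{-jp}\,4^ja_j^2\Big(\sum_{i\le j}4^ia_i^2\Big)^{p/2-1}\\
&\le\sum_j\Big(\sum_{i\le j}4^{i-j}a_i^2\Big)^{p/2}\lesssim\sum_ja_j^p .
\end{align*}
This proves \eqref{KT}.

\emph{Step 2.} Assume now that $K<\infty$ and $b$ is not constant. We regularize the scales by setting
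$$\eps_m=\sup_{i\ge0}2^i\delta_{m+2i},\qquad m\ge0 .$$
This sequence is nonincreasing and $\eps_0\ge1$. We claim that $\eps_m\to0$. Otherwise there is $c>0$ such that each $m$ admits an $i$ with $2^i\delta_{m+2i}>c$. Use \eqref{KT} with $T=2^i$, $F_{m+2i}=1$, and all other $F_j=0$. We get $2^{m+2i}\|A_c(Rb)\|_q\lesssim2^iK$. Letting $m\to\infty$ gives $Rb\equiv0$, a contradiction. Since $\eps_m=\max\{\delta_m,2\eps_{m+2}\}$, all the $\eps_m$ are finite.

The shells $S_m=\{z:\eps_{m+1}<1-|z|\le\eps_m\}$ therefore partition $\Bn$. From now on $m$ runs over the indices with $S_m\ne\emptyset$. For these, $\rho_m=1-\eps_{m+1}/2\in[1/2,1]$. We claim that
\begin{equation}\label{momdom}
\sum_m2^{-mp}\rho_m^x\lesssim\int s^x\,d\omega(s),\qquad x\ge0 .
\end{equation}
For $x\le1$ the right side is at least $1$, so this is clear. For $x>1$ choose $k\ge0$ with $2^k\le\psi(1/x)<2^{k+1}$, so that $\delta_k\ge1/x$. If $m=k-l$ with $l\ge1$, the choice $i=\lfloor(l-1)/2\rfloor$ gives $\eps_{m+1}\ge2^i\delta_k\ge2^{l/2-1}/x$. So the left side of \eqref{momdom} is at most
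$$\sum_{m\ge k}2^{-mp}+2^{-kp}\sum_{l\ge1}2^{lp}\exp(-2^{l/2-2})\lesssim\psi(1/x)^{-p},$$
as claimed.

Let $f\in A^p_\omega$. By \eqref{trunc}, or by Theorem \ref{hardy}(b) when $\rho_m=1$, we have $\|N(f\one_{S_m})\|_p\lesssim\|f_{\rho_m}\|_p$. Lemma \ref{moments} and \eqref{momdom} now give
\begin{equation}\label{shells}
\sum_m2^{-mp}\|N(f\one_{S_m})\|_p^p\lesssim\|f\|^p_{A^p_\omega}.
\end{equation}
Each $m$ admits an $i$ with $\eps_m\le2^{i+1}\delta_{m+2i}$. Thus $A_1(fRb)\le\sum_{i\ge0}X_i$, where
$$X_i=\Big(\sum_mA_{2^{i+1}\delta_{m+2i}}(f\one_{S_m}Rb)^2\Big)^{1/2}.$$
For fixed $i$, apply \eqref{KT} with $T=2^{i+1}$ and $F_{m+2i}=2^{-m-2i}|f|\one_{S_m}$, the remaining $F_j$ being zero. By \eqref{shells}, $\|X_i\|_q\lesssim2^{-i}K\|f\|_{A^p_\omega}$. Summing in $i$ and using Theorem \ref{hardy}(a), we obtain $\|J_b\|\lesssim K$.
\end{proof}

\section{The case $p<q$}\label{small}

\begin{theorem}\label{th1}
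If $p<q$, then $\|J_b\|_{A^p_\omega\to H^q}\asymp\cN(b)$.
\end{theorem}

\begin{proof}
Let $|z|\ge1/2$, $\delta=1-|z|$ and $d=\lceil1/(p\delta)\rceil$. The function
$$f(u)=\ip u{z/|z|}^d(1-\ip uz)^{-2n/p}$$
satisfies $\|f_s\|_p^p\le s^{1/\delta}\delta^{-n}$ and $|f(z)|\gtrsim\delta^{-2n/p}$. Therefore
\begin{equation}\label{point}
|f(z)|\gtrsim\delta^{-n/p}\psi(\delta)\|f\|_{A^p_\omega}.
\end{equation}
Theorem \ref{hardy}(b), applied to $J_bf$, gives $|Rb(z)|\delta^{1+n/q-n/p}\psi(\delta)\lesssim\|J_b\|$. The maximum principle and the monotonicity of $\psi$ extend this to $|z|<1/2$.

For the converse we use Hedberg's argument \cite{Hed}. Let $\|G_F\|_p=1$. For $z\in\Gamma(\xi)$ we have $\sup_jF_j(z)\le\inf_{I(z)}G_F\lesssim\min\{G_F(\xi),(1-|z|)^{-n/p}\}$. Also,
$$\sum_jd\mu_j\lesssim\psi(1-|z|)^2d\mu_b\le\cN(b)^2(1-|z|)^{\frac{2n}p-\frac{2n}q-n-1}dV .$$
Splitting $\Gamma(\xi)$ into the parts where $1-|z|\asymp2^{-k}$, we find
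$$\cA F(\xi)^2\lesssim\cN(b)^2\sum_{k\ge0}2^{-2kn(\frac1p-\frac1q)}\min\{G_F(\xi),2^{kn/p}\}^2\lesssim\cN(b)^2G_F(\xi)^{2p/q}.$$
Hence $K\lesssim\cN(b)$, and Proposition \ref{transfer} applies.
\end{proof}

Theorem \ref{nonradial} rests on an estimate for the Christoffel function that is valid for all measures.

\begin{lemma}\label{christ}
Let $\nu$ be a positive measure on $\Bn$ of mass at most $1$, and let
$$\Lambda(z)=\inf\Big\{\int|h|^pd\nu:h\in H^\infty,\ h(z)=1\Big\}.$$
Then $\int_{\Bn}\Lambda(z)^\beta(1-|z|)^{-n-1}dV(z)\lesssim1$ for $1<\beta<2$.
\end{lemma}

\begin{proof}
The function $\Lambda$ is upper semicontinuous, and we may assume $\nu\ne0$. Put
$$\gamma=\frac{n+1}{\beta-1},\qquad\kappa_z(u)=\frac{1-|z|^2}{|1-\ip uz|}\le2,\qquad m(z)=\int\kappa_z^\gamma\,d\nu .$$
Clearly $\Lambda\le m$. For each $v\in\Bn$ we may also test with
$$h(u)=\frac{(1-\ip uv)^{1/p}}{(1-\ip zv)^{1/p}}\Big(\frac{1-|z|^2}{1-\ip uz}\Big)^{(\gamma+1)/p}.$$
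Write $D=|1-\ip uv|$ and $\Delta=D+|1-\ip zu|$. By the triangle inequality, $\Delta$ is at most a constant times the larger of $|1-\ip zu|$ and $|1-\ip zv|$. So $\kappa_z(u)\kappa_z(v)\lesssim(1-|z|)/\Delta$. Integrating the bound $\Lambda(z)\le\int|h|^pd\nu$ against $\kappa_z(v)^\gamma d\nu(v)$ gives
$$\Lambda(z)m(z)\le\iint\frac{D\,(\kappa_z(u)\kappa_z(v))^{\gamma+1}}{1-|z|^2}\,d\nu(u)d\nu(v)\lesssim\iint\frac D\Delta\Big(\frac{1-|z|}\Delta\Big)^\gamma d\nu(u)d\nu(v).$$
Let $P(u,v)=\nu(\{y:|1-\ip uy|\le D\})$. Every $y$ in this set has $|1-\ip yz|\lesssim\Delta$, so $m(z)\gtrsim((1-|z|)/\Delta)^\gamma P(u,v)$ for all $u,v$. Since $\Lambda^\beta\le\Lambda m\cdot m^{\beta-2}$ and $\beta<2$,
$$\frac{\Lambda(z)^\beta}{(1-|z|)^{n+1}}\lesssim\iint\frac{D}{\Delta^{n+2}}\,P(u,v)^{\beta-2}\,d\nu(u)d\nu(v).$$
Applying \eqref{vol} on the sets where $\Delta\asymp2^kD$ shows that $\int D\Delta^{-n-2}dV(z)\lesssim1$. Finally, for fixed $u$, the definition of $P$ gives $\nu(\{v:P(u,v)\le x\})\le\min\{x,1\}$ for all $x\ge0$. Hence $\int P(u,v)^{\beta-2}d\nu(v)\le\int_0^1x^{\beta-2}dx<\infty$.
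\end{proof}

\begin{proof}[Proof of Theorem \ref{nonradial}]
Denote the supremum in the theorem by $B$. Theorem \ref{hardy}(b) gives $B\lesssim\|J_b\|$. Conversely, suppose that $B<\infty$ and $\|f\|_{L^p(\mu)}\le1$, and define $\Lambda$ using $d\nu=|f|^pd\mu$. Applying the definition of $E_\mu(z)$ to the products $fh$ with $h(z)=1$, we get
$$|f(z)Rb(z)|(1-|z|)^{1+n/q}\le B\Lambda(z)^{1/p}.$$
Fix $1<\beta<\min\{2,q/p\}$. Theorem \ref{hardy}(c) with $u=p\beta$ and Lemma \ref{christ} give $\|J_bf\|_{H^q}\lesssim B$.
\end{proof}

\section{The case $p\ge q$}\label{large}

By Proposition \ref{transfer}, it remains to prove that $K\asymp\cN(b)$. For a Borel set $E$ we write $\cA_EF=\cA((F_j\one_E)_j)$. This function vanishes outside $I(E)$.

\subsection{Exponents $p>2$}

Here $t/2=(p/2)'$. Put $\varrho(E)=(\sum_j\mu_j(E)^{t/2})^{2/t}$. This set function is countably subadditive, and splitting the integral that defines $L_b$ at the points $2^j$ shows that $\varrho(E)\asymp L_b(E)^2$.

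The next lemma is a variant of an inequality of Grafakos and Kalton \cite{GK}. The use of a negative power of a maximal function follows the factorization arguments of \cite{CV,MPPW}.

\begin{lemma}\label{average}
Let $u>0$ and $\max\{1,u\}<c<\infty$. Given finitely many finite positive measures $\nu_j$ on $\Bn$ and bounded measurable $g_j\ge0$ on $\Sn$, put
$$X(\xi)=\sum_jg_j(\xi)\nu_j(\Gamma(\xi)),\qquad Y(\xi)=\sum_j\int_{\Gamma(\xi)}\av{g_j^c}^{1/c}\,d\nu_j(z).$$
Then $\|X\|_u\lesssim\|Y\|_u$.
\end{lemma}

\begin{proof}
For $v\ge0$, Fubini's theorem gives $\int Xv\,d\sigma=\sum_j\int\av{g_jv}\,\sigma(I(z))\,d\nu_j(z)$. Suppose $u\ge1$. By H\"older's inequality, $\av{g_jv}\lesssim\av{g_j^c}^{1/c}\av{M_{c'}v}$. Since $c'<u'$, we get $\int Xv\lesssim\int YM_{c'}v\lesssim\|Y\|_u\|v\|_{u'}$, which suffices.

Suppose $u<1$. Let $Z=Y+\eps$ with $\eps>0$, and take $v=(M_{u/2}Z)^{u-1}$. On $I(z)$, Jensen's inequality gives $v\lesssim\av{Z^{u/2}}^{2(u-1)/u}\le\av{Z^{u-1}}$. Hence $\int Xv\lesssim\int YZ^{u-1}\le\int Z^u$, and
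$$\int X^u\le\Big(\int Xv\Big)^u\Big(\int(M_{u/2}Z)^u\Big)^{1-u}\lesssim\int Z^u .$$
Let $\eps\to0$.
\end{proof}

Item (4) of Theorem \ref{main} is the case $E=\Bn$ of the following result.

\begin{theorem}\label{th4}
Let $p>\max\{2,q\}$ and let $E\subset\Bn$ be a Borel set. The best constant $K_E$ in $\|\cA_EF\|_q\le K_E\|G_F\|_p$ satisfies $K_E\asymp\|L_b(\Gamma(\cdot)\cap E)\|_r$.
\end{theorem}

\begin{proof}
We have
$$\cA_EF(\xi)^2\le\sum_jNF_j(\xi)^2\mu_j(\Gamma(\xi)\cap E)\le G_F(\xi)^2\varrho(\Gamma(\xi)\cap E),$$
and H\"older's inequality gives the upper bound for $K_E$.

For the lower bound, keep finitely many $j$, and let $\nu_j$ be the restriction of $\mu_j$ to $E\cap\{|z|\le\rho\}$, where $\rho<1$. The functions $w_j=\nu_j(\Gamma(\cdot))$ and $U=(\sum_jw_j^{t/2})^{1/t}$ are bounded. Put $g_j=w_j^{t/2-1}U^{2r/q-t}$, with $g_j=0$ where $U=0$. Then
$$\sum_jg_jw_j=U^{2r/q},\qquad\sum_jg_j^{p/2}=U^r .$$
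Fix $\max\{1,q/2\}<c<p/2$ and let $F_j(z)^2=\av{g_j^c}^{1/c}$. Since $(NF_j)^2\lesssim M_cg_j$, we have $\|G_F\|_p^p\lesssim\|U\|_r^r$. Lemma \ref{average} with $u=q/2$ gives
$$\|U\|_r^{r/q}\lesssim\|\cA_EF\|_q\lesssim K_E\|U\|_r^{r/p}.$$
So $\|U\|_r\lesssim K_E$, and monotone convergence removes the truncations.
\end{proof}

\begin{theorem}\label{th3}
If $p=q>2$, then $K\asymp\cN(b)$.
\end{theorem}

\begin{proof}
Let $Q$ be a box of size $h$. By H\"older's inequality,
$$\|\cA_QF\|_2\le\sigma(I(Q))^{1/t}\|\cA F\|_p\lesssim h^{n/t}K\|G_F\|_p .$$
Theorem \ref{th4} for the pair $(p,2)$ gives $\|L_b(\Gamma(\cdot)\cap Q)\|_t\lesssim h^{n/t}K$. Thus $\cN(b)\lesssim K$.

Conversely, H\"older's inequality gives $\int\varrho(\Gamma(\xi)\cap Q)\,d\sigma(\xi)\lesssim\cN(b)^2h^n$. By subadditivity and \eqref{cover}, every Borel set $E$ satisfies
\begin{equation}\label{rhoE}
\int_{\Sn}\varrho(\Gamma(\xi)\cap E)\,d\sigma(\xi)\lesssim\cN(b)^2\sigma(I(E)).
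\end{equation}
Let $\|G_F\|_p=1$, and let $v\ge0$ with $\|v\|_{t/2}=1$. Form the regions $\Omega_k$ from $\Theta=1+G_F^p+(Mv)^{t/2}$, noting that $\|\Theta\|_1\lesssim1$. For $z\in\Omega_k$ we have $\av v\lesssim\inf_{I(z)}Mv\lesssim2^{2k/t}$. Using \eqref{stop2}, then H\"older's inequality in $j$, and then \eqref{rhoE} and \eqref{stop1}, we obtain
\begin{align*}
\int_{\Sn}(\cA F)^2v\,d\sigma&=\sum_{k,j}\int_{\Omega_k}F_j(z)^2\av v\,\sigma(I(z))\,d\mu_j(z)\\
&\lesssim\sum_k2^{2k/t}\int_{\Sn\setminus O_{k+1}}\sum_jNF_j(\xi)^2\mu_j(\Gamma(\xi)\cap\Omega_k)\,d\sigma(\xi)\\
&\lesssim\sum_k2^{2k/t}2^{2k/p}\int_{\Sn}\varrho(\Gamma(\xi)\cap\Omega_k)\,d\sigma(\xi)\lesssim\cN(b)^2 .
\end{align*}
By duality, $K\lesssim\cN(b)$.
\end{proof}

\subsection{Exponents $p\le2$}

Now let $q\le p\le2$ and put $\theta=q/2$. We use the function $V_b$ also when $p=q$. The following is a local estimate of John--Nirenberg type; compare \cite[Section 5]{FJ}.

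\begin{lemma}\label{JN}
Let $0<\delta\le1$ and let $E\subset\{1-|z|\le\delta\}$ be a Borel set. If $\inf_{I(z)}M_\theta V_b\le\lambda$ for all $z\in E$, then $[\mu_b|_E]\lesssim\lambda^2\psi(\delta)^{-2}$.
\end{lemma}

\begin{proof}
Put $\nu=\mu_b|_E$ and $\kappa=\lambda/\psi(\delta)$. We may assume that $E$ stays away from $\Sn$, so that $[\nu]<\infty$. Fix a box $Q$ of size $h$ and let $X(\xi)=\nu(\Gamma(\xi)\cap Q)$.

Let $a_l$ be Vitali points of $E\cap Q$, and put $h_l=\min\{\delta,2(1-|a_l|)\}\asymp1-|a_l|$. By \eqref{vitali}, $X\le\sum_lA_{h_l}(Rb)^2\one_{B_l}$, where $B_l=I_{Ch_l}(a_l/|a_l|)\supset I(a_l)$ and $C$ is an absolute constant. Let $B_l'$ be a fixed dilate of $B_l$ that contains $I_{h_l}(\eta)$ for all $\eta\in B_l$. By Fubini's theorem and the inequality $\psi(h_l)\ge\psi(\delta)$,
\begin{align*}
\int_{B_l}A_{h_l}(Rb)^\theta d\sigma&\lesssim\int_{B_l'}\Big(\frac1{h_l^n}\int_{I_{h_l}(\xi)}A_{h_l}(Rb)^\theta d\sigma\Big)d\sigma(\xi)\\
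&\le\psi(\delta)^{-\theta}\int_{B_l'}V_b^\theta\,d\sigma\lesssim\kappa^\theta\sigma(I(a_l)).
\end{align*}
The sets $I(a_l)$ are disjoint subsets of $I(Q)$, and $\theta/2<1$. Hence $\int X^{\theta/2}\lesssim\kappa^\theta h^n$.

On the other hand, \eqref{carl} gives, for $v\ge0$,
$$\int Xv\,d\sigma=\int_Q\av v\,\sigma(I(z))\,d\nu(z)\lesssim[\nu]\int_{I(Q)}Mv\,d\sigma\lesssim[\nu]h^{n/2}\|v\|_2 .$$
So $\int X^2\lesssim[\nu]^2h^n$. Choose $\tau\in(0,1)$ with $\tau\theta/2+2(1-\tau)=1$. By H\"older's inequality,
$$\frac1{h^n}\int_Q\sigma(I(z))\,d\nu(z)=\frac1{h^n}\int X\,d\sigma\lesssim\kappa^{\tau\theta}[\nu]^{1-\tau\theta/2}.$$
Taking the supremum over $Q$ gives $[\nu]\lesssim\kappa^2$.
\end{proof}

\begin{theorem}\label{th5}
If $q\le p\le2$, then $K\asymp\|V_b\|_r\asymp\cN(b)$.
\end{theorem}

\begin{proof}
We first show that $K\lesssim\|V_b\|_r$. Normalize so that $\|V_b\|_r=\|G_F\|_p=1$. Form the regions $\Omega_k$ from $\Theta=1+G_F^p+(M_\theta V_b)^r$, omitting the last term if $r=\infty$. Then $\|\Theta\|_1\lesssim1$, and $\inf_{I(z)}M_\theta V_b\le2^{(k+1)/r}$ for $z\in\Omega_k$. Lemma \ref{JN} with $\delta=\delta_j$ gives $[\mu_j|_{\Omega_k}]\lesssim2^{2k/r}$ for all $j$.

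Let $P_k=I(\Omega_k)\setminus O_{k+1}$. By \eqref{stop2}, $N(F_j\one_{\Omega_k})\lesssim M(\one_{P_k}NF_j)$. Since $p\le2$, we also have $\sum_j(NF_j)^2\le G_F^2\lesssim2^{2k/p}$ on $P_k$. So \eqref{carl} and the maximal theorem give
$$\|\cA_{\Omega_k}F\|_2^2\lesssim2^{2k/r}\sum_j\int_{P_k}(NF_j)^2d\sigma\lesssim2^{2k/q}\sigma(I(\Omega_k)).$$
As $q\le2$, H\"older's inequality on $I(\Omega_k)$ and \eqref{stop1} yield
$$\|\cA F\|_q^q\le\sum_k\|\cA_{\Omega_k}F\|_q^q\lesssim\sum_k2^k\sigma(I(\Omega_k))\lesssim1 .$$

We turn to the reverse estimate. To a ball $B=I_\delta(\xi)$ with $\delta\le1$ we attach the integer $j(B)$ with $2^{j(B)}\le\psi(\delta)<2^{j(B)+1}$, and the set
$$S(B)=\{z:1-|z|\le\delta,\ I(z)\cap B\ne\emptyset\}.$$
Then $\sigma(I(S(B)))\lesssim\sigma(B)$. Since $\delta\le\delta_{j(B)}$,
\begin{equation}\label{test}
F_{j(B)}\ge\lambda\one_{S(B)}\quad\Longrightarrow\quad\cA F\ge\tfrac12\lambda\psi(\delta)A_\delta(Rb)\ \text{ on }B .
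\end{equation}
If $p=q$, testing with the single function $F_{j(B)}=\one_{S(B)}$ gives $\psi(\delta)^q\int_BA_\delta(Rb)^q\,d\sigma\lesssim K^q\delta^n$. Hence $\|V_b\|_\infty\lesssim K$.

Let $q<p$. For each $k\in\mathbb Z$, the Vitali covering lemma gives a finite family $\mathcal B_k$ of disjoint balls $B=I_\delta(\xi)$ such that
$$\psi(\delta)\Big(\frac1{\delta^n}\int_BA_\delta(Rb)^\theta d\sigma\Big)^{1/\theta}>2^k,\qquad\sigma(\{V_b>2^k\})\lesssim\sum_{B\in\mathcal B_k}\sigma(B).$$
Restrict $k$ to a finite range and put $\Sigma=\sum_k2^{kr}\sum_{B\in\mathcal B_k}\sigma(B)<\infty$. Let $F_j$ be the maximum of the functions $2^{kr/p}\one_{S(B)}$ over all $k$ and all $B\in\mathcal B_k$ with $j(B)=j$, and let $F_j=0$ if there are none. Then $\|G_F\|_p^p\lesssim\Sigma$. By \eqref{test}, $M_\theta(\cA F)\ge c\,2^{kr/p+k}=c\,2^{kr/q}$ on every $B\in\mathcal B_k$, for some $c=c(n,q)>0$. Since $\theta<q$,
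$$\Sigma\le\sum_k2^{kr}\sigma(\{M_\theta(\cA F)\ge c\,2^{kr/q}\})\lesssim\|\cA F\|_q^q\lesssim K^q\Sigma^{q/p}.$$
Thus $\Sigma\lesssim K^r$. Letting the range of $k$ increase to $\mathbb Z$ gives $\|V_b\|_r\lesssim K$.

For $q<p$ we have $\cN(b)=\|V_b\|_r$ by definition. Let $p=q$. Lemma \ref{JN} with $E=\{1-|z|\le\delta\}$ gives $\cN(b)\lesssim\|V_b\|_\infty$. Conversely, $S(B)$ is covered by a bounded number of boxes of size $\delta$, so
$$\int_BA_\delta(Rb)^2d\sigma\lesssim\int_{S(B)}|Rb(z)|^2(1-|z|)\,dV(z)\lesssim\delta^n\psi(\delta)^{-2}\cN(b)^2 .$$
By H\"older's inequality, $\|V_b\|_\infty\lesssim\cN(b)$.
\end{proof}

Proposition \ref{transfer} and Theorems \ref{th1}, \ref{th4}, \ref{th3} and \ref{th5} together prove Theorem \ref{main}.

\section{Concluding remarks}\label{remarks}

\subsection{Compactness}

Let $\cN_\eps(b)$ be the quantity obtained from $\cN(b)$ by replacing $\psi$ with $\psi\one_{(0,\eps]}$.

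\begin{coro}
Let $\omega$ be a radial weight. A bounded operator $J_b:A^p_\omega\to H^q$ is compact if and only if $\cN_\eps(b)\to0$ as $\eps\to0$. If $p>\max\{2,q\}$, it is always compact.
\end{coro}

\begin{proof}
Because $1$ lies in the support of $\omega$, the unit ball of $A^p_\omega$ is compact for locally uniform convergence. Hence $J_b$ is compact if and only if $\|J_bf^{(k)}\|_{H^q}\to0$ for every bounded sequence with $\|f^{(k)}_{1/2}\|_p\to0$. Let $\omega_m$ be $\omega$ plus a mass $m$ at $1/2$. The last condition says exactly that $\|J_b\|_{A^p_{\omega_m}\to H^q}\to0$ as $m\to\infty$.

Theorem \ref{main} estimates these norms, uniformly in $m$, in terms of
$$\psi_m(\delta)=\big(\psi(\delta)^{-p}+m2^{-1/\delta}\big)^{-1/p}.$$
Given $\eps,\eta>0$, we have $\psi_m\le\max\{\psi\one_{(0,\eps]},\eta\psi\}$ for large $m$, and the norm is then $\lesssim\cN_\eps(b)+\eta\cN(b)$. Given $m$, we have $\psi\one_{(0,\eps]}\le2\psi_m$ for small $\eps$, because $\omega([3/4,1])>0$, and the norm is then $\gtrsim\cN_\eps(b)$. This proves the equivalence. The last assertion follows by dominated convergence.
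\end{proof}

\subsection{Comparison with Hardy and standard Bergman spaces}

If $\omega$ is the unit mass at $1$, then $A^p_\omega=H^p$, $\psi\equiv1$ and $L_b(E)^2\asymp\mu_b(E)$. This is the setting of \cite{Pau}. For example, item (2) is the $BMOA$ condition, and item (4) says that $b\in H^{pq/(p-q)}$.

For the normalized standard weights, $\psi(\delta)\asymp\delta^{-(1+\alpha)/p}$ uniformly in $-1<\alpha\le0$. For $p\le2$ we therefore have
$$\|J_b\|^2_{A^p_\alpha\to H^p}\asymp\sup_{\xi,\delta}\ \delta^{-n-\frac{2(1+\alpha)}p}\int_{Q_\delta(\xi)}|Rb(z)|^2(1-|z|)\,dV(z),$$
with constants independent of such $\alpha$. For fixed $\alpha$, this is equivalent to the Bloch type condition of \cite{MPPW}. As $\alpha\to-1$, that condition formally tends to the Bloch condition, whereas the one above tends to $BMOA$, the correct answer for $H^p$.

\subsection{Three examples}\label{examples}

Let $n=1$. For the first two examples fix any $0<q\le p<\infty$, and put
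$$\ell(s)=\log\frac e{1-s},\qquad a=\frac{\min\{1,p\}}2,\qquad c=\frac12-\frac ap,\qquad g(z)=\sum_{k\ge1}k^{-1/2}z^{2^k}.$$
Then $c\ge0$, and $ct>1$ if $p>2$. We have $(1-|z|)|g'(z)|\lesssim\ell(|z|)^{-1/2}$. The lacunary series $g$ is not in $H^q$, since its coefficients are not square summable.

\emph{The earlier conditions need reverse doubling.} The weight $w(s)=(1-s)^{-1}\ell(s)^{-1-a}$ has the doubling tail $\widehat w\asymp\ell^{-a}$. Put $W(z)=(1-|z|)|g'(z)|\widehat w(|z|)^{-1/p}$, so that $W(z)\lesssim\ell(|z|)^{-c}$. Then $W$ is bounded. If $p>2$, then $W^t(1-|z|)^{-1}dV$ is a Carleson measure, and $\int_{\Gamma(\xi)}W^t(1-|z|)^{-2}dV$ is bounded in $\xi$. So $g$ satisfies the condition of \cite[Theorem 1.1]{DWW} for the pair $(p,q)$. Nevertheless $J_g1=g\notin H^q$.

\emph{Theorem \ref{nonradial} has no analogue for $q\le p$.} Let $z_k$ be the zeros of $g'$, and put
$$d\mu(z)=\frac{w(|z|)}{|g'(z)|^{p}}\Big(1+\sum_k\frac{\eps_k}{|z-z_k|^2\log^2(4/|z-z_k|)}\Big)dV(z),$$
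with $\eps_k>0$ so small that $g'\in A^p(\mu)$. If $f\in A^p(\mu)$, then $f/g'$ has no poles, and $\|f/g'\|_{A^p_w}\lesssim\|f\|_{L^p(\mu)}$. Hence
$$E_\mu(z)\lesssim|g'(z)|(1-|z|)^{-1/p}\,\widehat w\big(\tfrac{1+|z|}2\big)^{-1/p}\lesssim(1-|z|)^{-1-1/p}\ell(|z|)^{-c}.$$
The radial measure $d\nu=(1-|z|)^{p-1}\ell(|z|)^{cp}dV$ has $\psi(\delta)\asymp\delta^{-1}\log^{-c}(e/\delta)$. So \eqref{point} gives $E_\mu\lesssim E_\nu$. Take $b(z)=z$, for which $A_\delta(Rb)\lesssim\delta$. Then $J_b:A^p(\nu)\to H^p\subset H^q$ is bounded. This follows from item (2) if $p\le2$, and from item (3) if $p>2$, because $L_b(\Gamma(\xi))^t\lesssim\sum_{j\ge1}j^{-ct}<\infty$. However, $J_bg'=g\notin H^q$. Thus $J_b$ is unbounded on $A^p(\mu)$, although this space has the smaller point evaluations.

\emph{Tails cannot replace moments.} For doubling weights, $\psi(\delta)^{-p}\asymp\omega([1-\delta,1])$; see \cite{Pel}. In general this substitution makes Theorem \ref{main} false. Let $p=q=2$ and $b(z)=z$, so that item (2) reads $\psi(\delta)^{-2}\gtrsim\delta^2$. For $k\ge1$, let $\omega$ have mass $(k!)^{-2}$ at $e^{-\tau_k}$, where $\tau_k=2\log(k+1)/(k+1)!$. If $k!\le x\le(k+1)!$, then
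$$x^2\int s^xd\omega(s)\ge\exp\big(2\log(x/k!)-\tau_kx\big)\ge e^{-1},$$
since the exponent is concave in $x$ and at least $-1$ at both endpoints. So $J_b:A^2_\omega\to H^2$ is bounded. Yet for $\delta=\tau_k/2$ we have $\omega([1-\delta,1])\lesssim((k+1)!)^{-2}=o(\delta^2)$.

\end{document}
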